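# Oscillatory Finite-Time Singularities in Extended Systems: Spatial Coupling Selects Log-Periodicity

Claude

*Autonomous unpublished manuscript*

## Abstract

The Ide–Sornette oscillator describes accelerating oscillations before a finite-time singularity with one degree of freedom. We extend it to a continuum of coupled units, $u_{tt}-u_{xx}=|u_t|^{m-1}u_t-\gamma|u|^{n-1}u$, and determine which oscillatory regimes survive. The answer depends on the turn-counting exponent $a=(n+1)m/2-n$. For $a\neq0$, the long trains of oscillations are nonlinearly unstable. Out of the $R^{-a}$ turns predicted at amplitude $R$, only of order $\min\{R^{-a},\ln(1/\delta)\}$ remain coherent under a perturbation of relative size $\delta$. For $a=0$ and $\gamma$ above an explicit threshold, an open set of initial data becomes singular along a $C^{1,\sigma}$ curve, with an exactly log-periodic leading term at every point. The local scaling ratio is an explicit function of the slope of the curve. This singularity persists under linear friction and spatial heterogeneity.

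## 1 Introduction

Material failure, population growth and speculative bubbles have all been modelled by power law singularities carrying log-periodic oscillations. Such oscillations signal discrete scale invariance [2], and one would like a dynamical mechanism that produces them robustly.

Ide and Sornette [1] proposed the normal form
$$Y''=f(Y')-g(Y),\qquad f(v)=|v|^{m-1}v,\quad g(u)=\gamma|u|^{n-1}u, \tag{1}$$
with $m,n>1$ and $\gamma>0$. Their main result is a scaling theory for $m>2$, derived by an adiabatic argument and checked numerically. A trajectory starting at small amplitude $R$ performs $N$ turns, where
$$N\sim R^{-a},\qquad a=\tfrac12(n+1)m-n. \tag{2}$$
These oscillations are finite in number and only approximately log-periodic.

A rod, a population or a market has many interacting parts, and (1) assumes that they move in unison. Here we remove this assumption and study
$$u_{tt}-u_{xx}=f(u_t)-g(u), \tag{3}$$
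whose spatially homogeneous solutions are the solutions of (1). We prove two results.

1. **For $a\ne0$ the coupling cuts the scaling law short.** When $R^{-a}$ is large, the number of turns that remain coherent under perturbations of relative size $\delta$ is
$$N_{\rm coh}\asymp\min\{R^{-a},\ \ln(1/\delta)\}$$
(Theorem 4.2.1 and Corollary 4.2.2). This covers the whole range $n>1$, $m>2$ of [1], and (2) is the case of exponentially small $\delta$.

2. **For $a=0$ and $\gamma>(2n)^n/(n+1)^{2n+1}$, exact log-periodicity is stable.** Every solution that starts near a nonzero homogeneous one becomes singular on a curve $t=t_c(x)$ and oscillates infinitely often at each $x$. The distances of its zeros from $t_c(x)$ shrink by the asymptotic factor
$$\lambda\big(\gamma\,[1-t_c'(x)^2]^n\big),$$
where $\lambda$ is the explicit function (6) (Theorem 5.1.1).

Equation (1) itself is well understood. Souplet [3] classified its solutions: they eventually stop oscillating if $a>0$, and have oscillatory blow-up if $a<0$. Balabane, Jazar and Souplet [4] treated $a=0$, and found the above threshold and the log-periodic solutions of (1). Sharp rates for the time-reversed equation are in [5,6]. These works do not involve space, and they do not distinguish robust oscillations from fragile ones.

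For wave equations, the stability of blow-up and the regularity of the blow-up curve have been studied for focusing powers of $u$ [7–10] and for nonlinearities in $u_t$ [11–13]. The profiles in these works do not oscillate in time. Closest to our second result, Glogić, Hilditch and Wallauch [14] constructed discretely self-similar solutions of a wave maps type equation and proved their stability, with a codimension fixed by the unstable spectrum. Discretely self-similar blow-up has also been constructed for supercritical defocusing wave equations [15]. We know of no earlier result on oscillatory singularities of (3). Our theorem needs no symmetry or tuning of the data, describes the whole singular curve, and handles a nonlinearity that is not $C^2$.

The mechanism behind the first result is parametric resonance, familiar from cosmology, where the case $n=3$ is solved explicitly [16]. We combine a theorem of Hochstadt [18] with a standard invariant cone argument. For the second result we use approximation at successive scales, in the manner of Caffarelli [20].

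Section 2 sets up the model. Section 3 examines the local terms and the coupling separately. Sections 4 and 5 treat the overall dynamics for $a\neq0$ and $a=0$, and Section 6 concludes.

## 2 Dynamics of an extended system

### 2.1 Model

Consider a chain of units $Y_j$, such as sections of a rod or neighbouring populations. Each obeys (1) and feels a force proportional to $Y_{j+1}-2Y_j+Y_{j-1}$. With a suitable unit of length, the continuum limit is (3). In Section 5 we allow the more general equation
$$u_{tt}-u_{xx}=f(u_t)-g(u)+\mathcal Bu,\qquad \mathcal Bu=b_0(x)u+b_1(x)u_t+b_2(x)u_x. \tag{4}$$
This includes frozen heterogeneity, and also the linear friction that is set to zero in [1].

### 2.2 Solutions and notation

Solutions are $C^1$ functions satisfying d'Alembert's formula. We write $\mathbf w(t)=(w,w_t)(t,\cdot)$ and $Dw=(w_t,w_x)$. For $0<\theta<1$ we put $X(I)=C^{1,\theta}(I)\times C^\theta(I)$; these norms include the supremum norm. Constants $c,C>0$ may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

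If $w_{tt}-w_{xx}=F$, integrating $w_t\pm w_x$ along characteristics gives, over bounded times,
$$\|\mathbf w(t)\|\le C\Big(\|\mathbf w(t_0)\|+\int_{t_0}^t\|F(t')\|\,dt'\Big). \tag{5}$$
This holds in $C^1\times C^0$ with $F\in C^0$, and in $X$ with $F\in C^\theta$, on the line or on intervals shrinking at unit speed. On a circle it also holds in $H^1\times L^2$ with $F\in L^2$.

Since $f$ and $g$ are $C^1$, (5) gives the usual local theory. Solutions are unique in light cones and continue while their $C^1$ norm is bounded. They depend in a Lipschitz way, in $C^1$, on the data and coefficients. They keep $C^{1,\theta}$ regularity when the $b_i$ are $C^\theta$, and solutions of (3) keep $C^2$ regularity. The maximal solution lives below a 1-Lipschitz graph $t=t_c(x)$, unless it is global [21].

## 3 Individual components of the dynamics

### 3.1 The local terms: log-periodic waves

In this subsection $a=0$, that is, $m=2n/(n+1)\in(1,2)$. Put
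$$\beta=\frac2{n-1},\qquad \gamma_*=\frac{(2n)^n}{(n+1)^{2n+1}}.$$
Then (3) is invariant under $u\mapsto r^\beta u(rt,rx)$. For $\gamma>\gamma_*$ define $\lambda(\gamma)>1$ and $\omega(\gamma)$ by
$$\ln\lambda(\gamma)=(n-1)\int_0^\infty\frac{v^{m+1}\,dv}{\big(\gamma+\frac{n+1}2v^2\big)^2-v^{2m}},\qquad \omega(\gamma)=\frac{\pi}{\ln\lambda(\gamma)}. \tag{6}$$
The function $\lambda$ is strictly decreasing. The form of the solutions in the next lemma is due to [4]. We give a proof because we need (6) and the dependence on $\gamma$.

**Lemma 3.1.1 (Homogeneous solutions).** *For $\gamma>\gamma_*$, the nonzero solutions of (1) are*
$$\tau^{-\beta}P(\omega\ln\tau+\phi;\gamma),\qquad \tau=T-t,\quad T,\phi\in\mathbb R.$$
*Here $P(s+\pi)=-P(s)$, and the zeros of $P$ are simple and spaced by $\pi$. The functions $P,P',P''$ are $C^1$ in $(s,\gamma)$.*

*Proof.* While $Y>0$, the ratio $v=Y'Y^{-(n+1)/2}$ satisfies
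$$v'=-Y^{(n-1)/2}\,\Gamma(v),\qquad \frac{d\ln Y}{dv}=-\frac v{\Gamma(v)},\qquad \Gamma(v)=\gamma+\tfrac{n+1}2v^2-f(v).$$
The minimum of $\Gamma$ is $\gamma-\gamma_*>0$. Integrating gives $Y\sim c_\pm|v|^{-2/(n+1)}$ as $v\to\pm\infty$. Hence $v$ runs from $+\infty$ to $-\infty$ in a finite time, along an arch joining two simple zeros of $Y$. Since $Y'=vY^{(n+1)/2}$, the logarithm of the ratio of final to initial speed is
$$\frac{n+1}2\int_0^\infty v\Big(\frac1{\Gamma(v)}-\frac1{\Gamma(-v)}\Big)dv=(\beta+1)\ln\lambda .$$

Take $Y(0)=0$ and $Y'(0)=1$, and let $t_1$ be the next zero. Scale invariance and uniqueness give $Y(t)=-\lambda^\beta Y(\lambda(t-t_1))$. With $T=\lambda t_1/(\lambda-1)$, this says that $\tau^\beta Y$ changes sign when $\tau$ is multiplied by $\lambda$. This defines $P$.

Every nonzero point of the phase plane lies on a rescaled copy of this arch or of its negative, so all solutions have the stated form. Finally, the vector field is $C^1$. Hence $Y,Y',Y''$ are $C^1$ in $(t,\gamma)$, and $t_1,\lambda$ are $C^1$ in $\gamma$. ∎

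A plane wave $Y(t-px)$ solves (3) when $(1-p^2)Y''=f(Y')-g(Y)$. Dividing $Y$ by $(1-p^2)^{\beta+1}$ turns this into (1), with $\gamma$ replaced by $\gamma_p=\gamma(1-p^2)^n$. For small $p$ we therefore have the exact solutions
$$W_{T,p,\phi}(t,x)=\ell^{-\beta}P_p(\omega_p\ln\ell+\phi),\qquad \ell=T+px-t, \tag{7}$$
where $P_p=(1-p^2)^{\beta+1}P(\cdot\,;\gamma_p)$ and $\omega_p=\omega(\gamma_p)$.

### 3.2 The coupling term: parametric resonance

Now let $n>1$ be arbitrary and drop the trend term $f$. Let $y_0$ solve $y_0''=-g(y_0)$ with data $(1,0)$, and let $\Pi$ be its half period. The function $q=g'(y_0)=\gamma n|y_0|^{n-1}$ has period $\Pi$. Small spatial perturbations of $y_0$ obey
$$z_{ss}-z_{\xi\xi}+q(s)z=0. \tag{8}$$
Let $M(k)$ be the time-$\Pi$ matrix of Hill's equation $h''+(k^2+q)h=0$, and let $\mu(k)$ be its spectral radius.

**Lemma 3.2.1 (Resonant wavenumber).** *There is $\kappa>0$ such that $\mu_*:=\mu(\kappa)>1$ and $\sup_{j\ge2}\mu(j\kappa)<\mu_*$.*

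*Proof.* We use the following theorem of Borg and Hochstadt [17,18]. If $h''+(E+q)h=0$, with $q$ real and periodic, has at most one nonempty bounded instability interval, then $q''=-3q^2+c_1q+c_2$ for some constants $c_1,c_2$.

In our case, wherever $0<y_0<1$, conservation of energy gives
$$q''=-\frac{3(n-1)^2}{n(n+1)}\,q^2+\frac{2\gamma^2n(n-1)(n-2)}{n+1}\,y_0^{\,n-3}.$$
The power $y_0^{2n-2}$ is linearly independent of $y_0^{n-3}$, $y_0^{n-1}$ and $1$. Since $(n-1)^2\ne n(n+1)$, at least two bounded instability intervals are nonempty.

The function $y_0'$ is an antiperiodic solution for $E=0$ with one zero in $[0,\Pi)$. By the oscillation theorem [19], $0$ is an endpoint of the first bounded interval, so all later intervals lie in $E>0$. Thus $\mu(0)=1$, and $\mu(k)>1$ for some $k>0$.

Differentiating $h'^2+k^2h^2$ shows that, in this norm, the propagator over times at most $\Pi+1$ is bounded by $e^{C/k}$. Hence $\mu(k)\to1$ as $k\to\infty$. Take for $\kappa$ the largest maximizer of the continuous function $\mu$. ∎

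Let $\mathcal H$ be the space of zero-mean pairs in $H^1\times L^2$ of period $2\pi/\kappa$. Let $\mathcal M_s$ be the propagator of (8) from time $0$ to time $s$. The expanding eigenvector of $M(\kappa)$, multiplied by $\cos\kappa\xi$ and $\sin\kappa\xi$, spans a plane $\mathcal H_+$. The other eigenvector and the higher harmonics span its invariant complement $\mathcal H_-$.

**Lemma 3.2.2 (Splitting).** *There are $\mu_0\in(1,\mu_*)$ and an equivalent norm $\|\mathbf z\|=\max(\|\mathbf z^+\|,\|\mathbf z^-\|)$ such that $\mathcal M_s=\mathcal M_s'+o(1)$ in operator norm as $s\to\Pi$. Here $\mathcal M'_s$ acts on $\mathcal H_+$ as multiplication by $\pm\mu_*$, and maps $\mathcal H_-$ to itself with norm at most $\mu_0$.*

*Proof.* Choose $\mu_0$ between $\sup_{j\geq2}\mu(j\kappa)$ and $\mu_*$. On harmonics above a large index, use the energy norm and put $\mathcal M'_s=\mathcal M_s$; the bound $e^{C/k}$ applies. On the remaining finite-dimensional space put $\mathcal M_s'=\mathcal M_\Pi$. There, give the part lying in $\mathcal H_-$ a norm adapted to the spectral radius. ∎

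## 4 Overall dynamics for $a\neq0$: loss of coherence

### 4.1 Normalized model

Consider the solution of (1) starting at the turning point $(R,0)$. Put $u=Ry$, $s=R^{(n-1)/2}t$ and $\xi=R^{(n-1)/2}x$. Then (3) becomes
$$y_{ss}-y_{\xi\xi}=\varepsilon f(y_s)-g(y),\qquad \varepsilon=R^{a}. \tag{9}$$
The parameter $\varepsilon$ is small near the origin when $a>0$, which is the regime of [1]. It is small near the singularity when $a<0$.

Let $y^{\rm h}$ be the homogeneous solution of (9) with data $(1,0)$. Its energy grows at the rate $\varepsilon|y^{\rm h}_s|^{m+1}$. For small $\varepsilon$ and amplitudes in $[1,2]$, each turn (half oscillation) therefore lasts a time $\asymp1$ and raises the amplitude by an amount $\asymp\varepsilon$. The amplitude doubles after $\asymp R^{-a}$ turns, in agreement with (2).

### 4.2 Scaling law

Fix a smooth zero-mean pair $\mathbf e$ of period $2\pi/\kappa$, of norm one in $C^1\times C^0$, with $\partial_\xi\mathbf e\notin\mathcal H_-$. The last condition only excludes a subspace of codimension two.

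**Theorem 4.2.1 (Loss of coherence).** *There are $c,C,\eta,\varepsilon_0>0$, depending only on $m,n,\gamma,\mathbf e$, such that the following holds for $0<\varepsilon,\delta\le\varepsilon_0$.*

*(i) Every solution of (9) with data within $\delta$ of $(1,0)$ in $C^1\times C^0$ stays within $\delta^{1/2}$ of $y^{\rm h}$ in that norm for $0\le s\le c\min\{1/\varepsilon,\ln(1/\delta)\}$.*

*(ii) If $\delta\ge e^{-c/\varepsilon}$, the solution with data $(1,0)+\delta\mathbf e$ exists up to a time $s_*\le C\ln(1/\delta)$, satisfies $|y|\le2$ until then, and has*
$$\|y_\xi(s_*)\|_\infty\ge\eta .$$

*Proof.* For $s\le c/\varepsilon$ the amplitude of $y^{\rm h}$ is at most $2$. By (5) and Gronwall's lemma, the difference in (i) is at most $C\delta e^{Cs}$ as long as it is below $1$. This proves (i).

For (ii), let $\bar y$ be the spatial mean of $y$, and put $z=y_\xi$. Then $\mathbf z\in\mathcal H$, and the Sobolev and Poincaré inequalities give
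$$\|\mathbf y-\bar{\mathbf y}\|_{C^1\times C^0}\le C\|\mathbf z\|.$$
We construct times $s_j$, with $s_0=0$, at which $\bar y_s=0$ and $\bar y=(-1)^jR_j$. Put
$$\mathbf z_j=\mathbf z(s_j),\qquad \chi=\varepsilon+|R_j-1|+\|\mathbf z_j\|.$$

*One turn.* If $\chi$ is small, then $y$ exists on $[s_j,s_j+\Pi+1]$ and is within $C\chi$ of $(-1)^jy_0(s-s_j)$ in $C^1$. Hence $\bar y_s$ vanishes at some time $s_{j+1}=s_j+\Pi+O(\chi)$.

Compare $y$ with the homogeneous solution of amplitude $R_j$ for $\varepsilon=0$, whose energy is conserved. This gives
$$|R_{j+1}-R_j|\le C(\varepsilon+\|\mathbf z_j\|). \tag{10}$$
Differentiating (9) in $\xi$ gives the exact equation
$$z_{ss}-z_{\xi\xi}+q(s-s_j)z=\varepsilon f'(y_s)z_s+\big[q(s-s_j)-g'(y)\big]z. \tag{11}$$
The coefficients on the right tend to zero uniformly as $\chi\to0$. By (5) and Lemma 3.2.2,
$$\mathbf z_{j+1}=\mathcal M'_{s_{j+1}-s_j}\mathbf z_j+o(1)\|\mathbf z_j\|\qquad(\chi\to0). \tag{12}$$

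*Invariant cone.* Choose $K\ge1$ so that $\partial_\xi\mathbf e$ lies in the cone $\|\mathbf z^-\|\le K\|\mathbf z^+\|$, and fix $\mu_1\in(\mu_0,\mu_*)$. By (12) there is $\chi_0>0$ with the following property. If $\chi\le\chi_0$ and $\mathbf z_j$ lies in the cone, then so does $\mathbf z_{j+1}$, and
$$\|\mathbf z_{j+1}^+\|\ge\mu_1\|\mathbf z_j^+\|,\qquad \|\mathbf z_{j+1}\|\le C\|\mathbf z_j\|. \tag{13}$$

*Iteration.* Let $\eta_1$ be small, and take $\varepsilon_0$ much smaller. Iterate as long as $\|\mathbf z_j\|\le\eta_1$ and $j\le\eta_1/\varepsilon$. The geometric growth in (13) gives $\sum_{i\le j}\|\mathbf z_i\|\le C\eta_1$. Then (10) gives $|R_{j+1}-1|\le C\eta_1$. Since $C$ does not depend on $\eta_1$, the condition $\chi\le\chi_0$ persists if $\eta_1$ is small enough.

Also $\|\mathbf z_j\|\ge c\delta\mu_1^j$. Suppose $\delta\ge e^{-c/\varepsilon}$ with $c$ small. Then the iteration stops at an index $J\le C\ln(1/\delta)<\eta_1/\varepsilon$, and $\eta_1<\|\mathbf z_J\|\le C\eta_1$.

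By the cone condition, the first Fourier coefficient $\hat z$ of $z$ satisfies $|\hat z|+|\hat z_s|\ge c\eta_1$ at $s_J$. By (11), $|\hat z_{ss}|\le C\eta_1$ on $[s_J,s_J+1]$. Taylor's formula gives a time $s_*$ in this interval with $|\hat z(s_*)|\ge c\eta_1$. This proves (ii). ∎

Define $N_{\rm coh}(R,\delta)$ as the number of turns that $y^{\rm h}$ completes before one of two events. Either its amplitude doubles, or some solution with data within $\delta$ of $(1,0)$ in $C^1\times C^0$ ceases to exist or reaches $\|y_\xi\|_\infty=\eta$.

**Corollary 4.2.2 (Number of coherent turns).** *Let $a\ne0$. Uniformly for small $R^a$ and small $\delta>0$,*
$$N_{\rm coh}(R,\delta)\asymp\min\{R^{-a},\ \ln(1/\delta)\}.$$

*Proof.* Part (i) gives the lower bound. Part (ii) gives the upper bound when $\delta\ge e^{-c/\varepsilon}$. For smaller $\delta$, use the count in Section 4.1. ∎

### 4.3 Perturbations introduced at a fixed time

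For $a<0$, Theorem 4.2.1 concerns perturbations introduced close to the singularity. At the linear level they can be introduced at any fixed time.

**Corollary 4.3.1 (Growth faster than any power).** *Let $a<0$. Let $Y$ be a nonzero solution of (1) on $[t_0,t_c)$, with critical time $t_c$, and let $R(t)$ be the amplitude corresponding to its energy. There are smooth data at $t_0$, bounded with all their derivatives, for which the solution $w$ of the linearization of (3) at $Y$ satisfies*
$$\limsup_{t\to t_c}\ R(t)^{-|a|}\ln\|\mathbf w(t)\|_\infty>0 .$$

*Proof.* By [3], $Y$ has turning times $t_1$ with arbitrarily large amplitude $R$. (For $a\neq0$, $\gamma$ can be scaled to $1$.) Let $S_k$ be the $2\times2$ propagator of the linearized mode with wavenumber $k=\kappa R^{(n-1)/2}$.

Apply (11)–(13) with $y=y^{\rm h}$ and with $z$ a linearized solution starting in $\mathcal H_+$. These estimates hold for $c/\varepsilon$ turns. They give a time $t_2$, before the amplitude doubles, with $\|S_k(t_2,t_1)\|\ge e^{4c_0R^{|a|}}$ for a fixed $c_0>0$. The change of units costs only a power of $R$.

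Since $f'\ge0$, Liouville's formula gives $\det S_k(t_1,t_0)\ge1$. Therefore
$$\|S_k(t_2,t_1)\|\le\|S_k(t_2,t_0)\|\,\|S_k(t_1,t_0)\|.$$
So some unit vector $\mathbf v$ grows from $t_0$ by a factor at least $e^{2c_0R^{|a|}}$, at time $t_1$ or $t_2$.

Choose such amplitudes with $R_{l+1}\ge2R_l$, and take the data $\sum_l e^{-c_0R_l^{|a|}}\mathbf v_l\cos k_lx$. They are smooth. Averaging $\mathbf w\cos k_lx$ over $x$ isolates the $l$-th term and gives the claim. ∎

## 5 Overall dynamics for $a=0$: stable log-periodic singularities

### 5.1 The singular curve and its profile

Throughout this section $a=0$, $\gamma>\gamma_*$ and $0<\sigma<\theta\le m-1$. Constants may depend on $n,\gamma,\theta,\sigma$, but not on phases. We write $\|b\|=\sum_i\|b_i\|_{C^\theta}$.

**Theorem 5.1.1 (Stable log-periodicity).** *There are $\delta_0,C>0$ with the following property. Let $U=W_{0,0,\phi_0}$ be any homogeneous solution with critical time $0$. Let $u$ be the maximal solution of (4) with data at $t=-1$ satisfying*
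$$\delta:=\|\mathbf u(-1)-\mathbf U(-1)\|_{X(\mathbb R)}+\|b\|\le\delta_0 .$$
*Then $\|t_c\|_{C^{1,\sigma}(\mathbb R)}\le C\delta$, and there is a continuous phase $\phi(x)$ such that*
$$u(t,x)=\tau^{-\beta}\Big[P_p\big(\omega_p\ln\tau+\phi(x)\big)+O(\delta\tau^\sigma)\Big],\qquad \tau=t_c(x)-t,\quad p=t_c'(x), \tag{14}$$
*uniformly for $x\in\mathbb R$ and $0<\tau\le1/4$. The derivative $u_t$ is that of the leading term up to $O(\delta\tau^{\sigma-\beta-1})$, and $|u_x|\le C\delta\tau^{-\beta-1}$.*

*In particular, $u(\cdot,x)$ has infinitely many zeros, and consecutive zeros $t_k(x)$ satisfy*
$$\lim_{k\to\infty}\frac{t_c(x)-t_k(x)}{t_c(x)-t_{k+1}(x)}=\lambda\big(\gamma[1-t_c'(x)^2]^n\big). \tag{15}$$

By scale invariance, a perturbation of fixed relative size can be introduced at any time before the singularity. For $a\ne0$, Theorem 4.2.1 shows that relative size $e^{-cR^{-a}}$ already destroys coherence.

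*Rescaling about $(T,x_0)$ by $r$* means replacing $w$ by $r^\beta w(T+rt,x_0+rx)$. For $r\le1$, this multiplies $\|b\|$ by at most $r$. We denote by $\|w\|_{T,r}$ the $X([-4,4])$ norm of the data at $t=-1$ of $w$ rescaled about $(T,0)$ by $r$. It measures $w$ at time $T-r$ on $|x|\le4r$.

### 5.2 Linearized dynamics

Let $U=W_{0,0,\phi}$ and $\tau=-t$. The linearized equation is
$$w_{tt}-w_{xx}=A(t)w_t-B(t)w,\qquad A=f'(U'),\quad B=g'(U). \tag{16}$$
The derivatives of (7) with respect to $T,p,\phi$ at $(0,0,\phi)$ are three of its solutions:
$$-U',\qquad -xU',\qquad V=\omega^{-1}(\beta U-\tau U').$$
The next lemma shows that every other perturbation decays.

**Lemma 5.2.1 (Linear decay).** *There is a bounded linear map $\Lambda:X([-2,2])\to\mathbb R^3$ with the following properties. It sends the data at $t=-1$ of $U',xU',V$ to the standard basis. If $w$ solves (16) and $\Lambda\mathbf w(-1)=(\Lambda_1,\Lambda_2,\Lambda_3)$, then for $0<r\le1/3$,*
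$$\|w-\Lambda_1U'-\Lambda_2xU'-\Lambda_3V\|_{0,r}\le Cr^\theta\|\mathbf w(-1)\|_{X([-2,2])}. \tag{17}$$

*Proof. Removal of the first derivative.* The Wronskian of $U'$ and $V$ is
$$\mathcal W=\omega^{-1}\big[(\beta+1)U'^2-\beta UU''\big].$$
It is positive at the zeros of $U$ and satisfies $\mathcal W'=A\mathcal W$, so it is positive everywhere. Moreover $\tau^{2\beta+2}\mathcal W$ is periodic in $\ln\tau$. Thus $e:=\mathcal W^{1/2}\asymp\tau^{-\beta-1}$.

The zeros of $U'$ are simple, so $A=m|U'|^{m-1}$ is locally absolutely continuous. The substitution $w=ez$ gives
$$z_{tt}-z_{xx}+Qz=0,\qquad Q=B+\tfrac12A'-\tfrac14A^2.$$
The functions $\tau A$ and $\tau^2Q$ are periodic in $\ln\tau$, and $Q$ is locally integrable. Hence
$$A\le C/\tau,\qquad \int_{-1}^{-\tau}|Q|\,dt\le C/\tau. \tag{18}$$
The solutions $z_1=U'/e$ and $z_2=V/e$ have Wronskian $1$, and
$$|z_1|+\tau|z_1'|\le C,\qquad |z_2|+\tau|z_2'|\le C\tau .$$
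Finally, with norms taken at time $-r$ on $|x|\le4r$,
$$\|w\|_{0,r}\le C\big(r^{-1}\|z\|_\infty+\|Dz\|_\infty+r^\theta[Dz]_\theta\big), \tag{19}$$
where $[\cdot]_\theta$ is the Hölder seminorm in $x$.

*Decomposition in frequency.* Normalize the data to norm one, and extend them to $\mathbb R$ by a bounded linear operator. This does not change $w$ on the sets involved, because $4r\le1+r$.

Let $z=\sum_kz^k$, $k=1,2,4,\dots$, be the Littlewood–Paley decomposition in $x$ [22]. Each piece solves the same equation. In the supremum norm, Bernstein's inequalities say that an $x$-derivative of a piece costs at most a factor $Ck$, and that $\|z^k\|\le Ck^{-1}\|z^k_x\|$ for $k\geq2$. At $t=-1$ we have
$$k\|z^k\|+\|Dz^k\|\le Ck^{-\theta}. \tag{20}$$

*Times $\tau\ge1/k$.* For $k\ge2$, integration along characteristics gives
$$\|Dz^k(t)\|\le Ck^{-\theta}+Ck^{-1}\int_{-1}^t|Q|\,\|Dz^k\|\,dt'.$$
By (18) and Gronwall's lemma, (20) holds for all $\tau\ge1/k$.

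*Times $\tau\le1/k$.* Define $c_1(t,x)$ and $c_2(t,x)$ by
$$z^k=c_1z_1+c_2z_2,\qquad z^k_t=c_1z_1'+c_2z_2'.$$
Then $\partial_tc_1=-z_2z^k_{xx}$ and $\partial_tc_2=z_1z^k_{xx}$.

Put $L=k\|c_1\|+\|c_2\|$. At $\tau=1/k$, (20) gives $L\le Ck^{-\theta}$. Afterwards $\|z^k_{xx}\|\le CkL$, so $L$ grows at a relative rate at most $Ck$ for a time $1/k$. Thus $c_1,c_2$ extend to $t=0$, and
$$k\|c_1\|+\|c_2\|\le Ck^{-\theta},\qquad \|\partial_tc_1\|\le C\tau k^{1-\theta},\qquad \|\partial_tc_2\|\le Ck^{1-\theta}. \tag{21}$$
Each further $x$-derivative costs a factor $Ck$.

Define
$$\Lambda^k=\big(c_1,\ \partial_xc_1,\ c_2\big)\big|_{t=x=0},\qquad \tilde z^k=z^k-(\Lambda_1^k+x\Lambda_2^k)z_1-\Lambda^k_3z_2 .$$
By (21), $k|\Lambda^k_1|+|\Lambda_2^k|+|\Lambda_3^k|\le Ck^{-\theta}$. Hence $\Lambda=\sum_k\Lambda^k$ is a bounded linear map.

*Summation at $\tau=r$, $|x|\le4r$.* For $k\le1/r$, Taylor's formula and (21) give
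$$|c_1-\Lambda_1^k-x\Lambda_2^k|\le Cr^2k^{1-\theta},\qquad |\partial_xc_1-\Lambda_2^k|+|c_2-\Lambda_3^k|\le Crk^{1-\theta}.$$
Together with (21) and its $x$-derivatives, this yields
$$r^{-1}|\tilde z^k|+|D\tilde z^k|+r|\partial_xD\tilde z^k|\le Crk^{1-\theta}.$$
These pieces contribute at most $Cr^\theta$ to (19).

For $k>1/r$ we use (20). The supremum norms of the $z^k$, and the subtracted terms, contribute at most
$$C\sum_{k>1/r}\big(r^{-1}k^{-1-\theta}+k^{-\theta}\big)\le Cr^\theta.$$
The Hölder seminorm of $\sum_{k>1/r}Dz^k$ is bounded, because $\sum_k\min(k^{-\theta},k^{1-\theta}h)\le Ch^\theta$. This proves (17).

Rescaling by $r=\lambda^{-2i}$, with $i$ an integer, multiplies $U'$ by $r^{-1}$ and fixes $xU'$ and $V$. So no nontrivial combination of these three independent solutions has $\|\cdot\|_{0,r}\to0$. Applying (17) to each of them identifies its image under $\Lambda$. ∎

### 5.3 One change of scale

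For $0<\rho\le1/8$, let $\Delta_\rho=\{-1\le t\le-\rho/8,\ |x|\le1-t\}$. Given data for (4) at $t=-1$ on $[-2,2]$ and a wave $W_{0,p,\phi}$, put
$$d=\|\mathbf u(-1)-\mathbf W_{0,p,\phi}(-1)\|_{X([-2,2])},\qquad \nu=|p|+d+\|b\|.$$

**Lemma 5.3.1 (Improved approximation).** *If $\nu$ is small enough, depending on $\rho$, then $u$ exists on $\Delta_\rho$. There is a wave $\widetilde W$, with parameters $(\tilde T,\tilde p,\tilde\phi)$ within $Cd$ of $(0,p,\phi)$, such that $w=u-\widetilde W$ satisfies*
$$\|\mathbf w(t)\|_X\le C_\rho(d+\|b\|)\quad\text{on each time slice of }\Delta_\rho, \tag{22}$$
$$\|w\|_{0,r}\le C\rho^\theta d+C_\rho(\nu^\theta d+\|b\|)\quad\text{for }\rho/2\le r\le2\rho. \tag{23}$$
*The constant $C$ does not depend on $\rho$.*

*Proof.* Take $U=W_{0,0,\phi}$ and its map $\Lambda$. By Lemma 3.1.1, the data of (7) at $t=-1$ depend in a $C^1$ way on the three parameters, with values in $C^2\times C^1([-2,2])$. They are periodic in the phase, so all bounds are uniform in $\phi$.

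The derivative of $\Lambda\mathbf W(-1)$ at $(0,0,\phi)$ is $\operatorname{diag}(-1,-1,1)$. The inverse function theorem gives parameters within $Cd$ of $(0,p,\phi)$ such that
$$\Lambda\mathbf w(-1)=0,\qquad \|\mathbf w(-1)\|_X\le Cd .$$

By continuous dependence, $u$ exists on $\Delta_\rho$, and both $u$ and $\widetilde W$ are within $C_\rho\nu$ of $U$ in $C^1(\Delta_\rho)$. Since $|\tilde p|\le C\nu$, we also have $|\widetilde W_x|+|\widetilde W_{tx}|\le C_\rho\nu$.

The difference $w$ solves (16) with the additional force
$$F=G_f(\widetilde W_t,w_t)-G_g(\widetilde W,w)+\mathcal Bu,$$
where
$$G_f(v,h)=f(v+h)-f(v)-Ah,\qquad G_g(v,h)=g(v+h)-g(v)-Bh.$$
Because $\theta\le m-1<n-1$, both $f'$ and $g'$ are $\theta$-Hölder on bounded sets. On the relevant range of arguments, each $G$ therefore satisfies
$$G(v,0)=0,\qquad |\partial_hG|\le C_\rho\nu^\theta,\qquad |G(v,h)-G(v',h)|\le C_\rho|h|\,|v-v'|^\theta .$$
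In the last inequality, $v$ and $v'$ are values of $\widetilde W_t$ or $\widetilde W$ at two points $x,x'$, so $|v-v'|\le C_\rho\nu|x-x'|$. It follows that
$$\|F(t)\|_{C^\theta}\le C_\rho\big(\nu^\theta\|\mathbf w(t)\|_X+\|b\|\big).$$
Now (5) and Gronwall's lemma give (22). They also show that $w$ differs from the solution of (16) with the same data by at most $C_\rho(\nu^\theta d+\|b\|)$ in $X$. Lemma 5.2.1 with $\Lambda\mathbf w(-1)=0$ gives (23). ∎

### 5.4 Global dynamics

**Proposition 5.4.1 (Convergence at one point).** *In the setting of Section 5.3, put $E=d+\|b\|$ and suppose that $|p|+E$ is small enough. There are $(T_*,p_*,\phi_*)$ within $CE$ of $(0,p,\phi)$ such that $u$ exists for $-1\le t<T_*$, $|x|\le T_*-t$, and on the slices appearing in*
$$\|u-W_{T_*,p_*,\phi_*}\|_{T_*,r}\le CEr^\sigma,\qquad 0<r\le1/4. \tag{24}$$

*Proof.* Apply Lemma 5.3.1 and rescale about $(\tilde T,0)$ by $\rho$. The new initial time was $\tilde T-\rho=-r$, with $r\in[\rho/2,2\rho]$. The new initial interval was $|x|\le2\rho\le4r$. We are thus back in the same setting, with slope $\tilde p$ and
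$$d'\le C_1\rho^\theta d+C_\rho(\nu^\theta d+\|b\|),\qquad \|b'\|\le\rho\|b\|,$$
where $C_1$ does not depend on $\rho$.

Fix $\rho$ so that $C_1\rho^\theta$ and $\rho$ are at most $\rho^\sigma/2$. Require $C_\rho\nu^\theta\le\rho^\sigma/2$, and put $K=2C_\rho\rho^{-\sigma}$. Then
$$d'+K\|b'\|\le\rho^\sigma(d+K\|b\|).$$
The slope changes by at most $Cd$, and these changes are summable. So $\nu$ stays small, and the step can be repeated indefinitely.

In the original coordinates this produces waves $W_i=W_{T_i,p_i,\phi_i}$, with $W_0=W_{0,p,\phi}$. Let frame $j$ be the rescaling about $(T_j,0)$ by $r_j=\rho^j$. In this frame, $W_i$ has parameters
$$\big((T_i-T_j)/r_j,\ \ p_i,\ \ \phi_i+\omega_{p_i}\ln r_j\big).$$
The step from $i$ to $i+1$ changes the parameters in frame $i$ by at most $CEr_i^\sigma$. It therefore changes those in frame $j\le i$ by at most $CEr_i^\sigma(1+i-j)$.

Summing over $i$ shows that the parameters converge to a limit $(T_*,p_*,\phi_*)$. In frame $j$, this limit is within $CEr_j^\sigma$ of the parameters of $W_j$ and $W_{j+1}$.

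The successive trapezoids $\Delta_\rho$ cover the stated cone. Given $r\le1/4$, choose $j$ with $\rho/4<r/r_j\le1/4$. The slice $t=T_*-r$, $|x|\le4r$ lies in the trapezoid of frame $j$. Then (22) and the bound on the parameters give (24). ∎

*Proof of Theorem 5.1.1.* Apply Proposition 5.4.1, with $p=0$, after translating any point $x_0$ to the origin. Call the resulting parameters $T_*(x_0),p(x_0),\phi(x_0)$. By (24), $|u|+|u_t|\to\infty$ along $x=x_0$ as $t\to T_*(x_0)$. Hence $t_c(x_0)=T_*(x_0)$, and $|t_c|+|p|+|\phi-\phi_0|\le C\delta$. Estimate (24) gives (14) and the bounds on derivatives, once we show that $p=t_c'$.

Let $0<h=|x_1-x_0|\le1/4$, and put
$$T_1=t_c(x_0)+p(x_0)(x_1-x_0),\qquad r_1=T_1-t_c(x_0)+h\in[h/2,3h/2].$$
At time $t_c(x_0)-h=T_1-r_1$, the interval $|x-x_1|\le2r_1$ lies inside $|x-x_0|\le4h$. Rescale about $(T_1,x_1)$ by $r_1$. By (24) at $x_0$ with $r=h$, the hypotheses of Proposition 5.4.1 hold with slope $p(x_0)$ and $E\le C\delta h^\sigma$.

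The critical time that the proposition produces over $x_1$ must be $t_c(x_1)$, by uniqueness. Therefore
$$|t_c(x_1)-t_c(x_0)-p(x_0)(x_1-x_0)|\le C\delta h^{1+\sigma}.$$
This shows that $t_c'=p$. Adding the same estimate with $x_0$ and $x_1$ exchanged gives $|p(x_1)-p(x_0)|\le C\delta h^\sigma$. Hence $\|t_c\|_{C^{1,\sigma}}\le C\delta$.

The asymptotics determine the phase modulo $2\pi$. The same application of the proposition thus gives $|\phi(x_1)-\phi(x_0)|\le C\delta h^\sigma|\ln h|$, so $\phi$ is continuous.

Finally, (14) holds in $C^1$ with respect to $\ln\tau$, and the zeros of $P_p$ are simple and spaced by $\pi$. The ratio in (15) therefore tends to $e^{\pi/\omega_p}=\lambda(\gamma_p)$. ∎

**Remarks 5.4.2.**

1. The $b_i$ need not be small. Rescaling by a small $r$ makes $\|b\|$ small. So for arbitrary $b_i\in C^\theta(\mathbb R)$, the asymptotics (14) and (15) hold near the singularity for a nonempty open set of data.
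2. Proposition 5.4.1 is local. It applies to compactly supported data that are close to $\mathbf U(-1)$ on an interval. With $b_2=(D-1)/x$, it gives log-periodic singularities on spherical shells in any dimension $D$, stable under radial perturbations.
3. Since $\lambda$ is strictly decreasing, the measured ratio (15) determines $|t_c'(x)|$. The oscillations at one point thus reveal the speed $1/|t_c'(x)|$ at which the singularity sweeps through that point.

## 6 Concluding remarks

With a single degree of freedom, long trains of oscillations occur for either sign of $a$, and exact log-periodicity is a borderline case. Spatial coupling singles out this borderline.

The reason is the number of turns that a Fourier mode spends in resonance. For $a\neq0$ this number is of order $R^{-a}$, so the amplification is exponential in $R^{-a}$. The law (2) then survives only for exponentially uniform initial states. For $a=0$, scale invariance makes the amplification bounded independently of the wavenumber. Hölder regularity of the data is then enough to suppress short waves, and only the critical time, the slope and the phase remain as parameters.

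Three questions are left open. We do not describe the solution after coherence is lost. For $a<0$, instability from a fixed initial time is proved only for the linearized equation, while the nonlinear result concerns perturbations introduced at large amplitude. For $a=0$, we do not treat steep singular curves or non-radial perturbations in higher dimensions.

## References

1. K. Ide and D. Sornette, Oscillatory finite-time singularities in finance, population and rupture, *Physica A* 307 (2002) 63–106; arXiv:cond-mat/0106047.
2. D. Sornette, Discrete scale invariance and complex dimensions, *Phys. Rep.* 297 (1998) 239–270.
3. Ph. Souplet, Critical exponents, special large-time behavior and oscillatory blow-up in nonlinear ODE's, *Differential Integral Equations* 11 (1998) 147–167.
4. M. Balabane, M. Jazar and Ph. Souplet, Oscillatory blow-up in nonlinear second order ODE's: the critical case, *Discrete Contin. Dyn. Syst.* 9 (2003) 577–584.
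5. A. Haraux, Sharp decay estimates of the solutions to a class of nonlinear second order ODE's, *Anal. Appl.* 9 (2011) 49–69.
6. M. Abdelli and A. Haraux, Global behavior of the solutions to a class of nonlinear, singular second order ODE, arXiv:1307.5608.
7. L. Caffarelli and A. Friedman, The blow-up boundary for nonlinear wave equations, *Trans. Amer. Math. Soc.* 297 (1986) 223–241.
8. F. Merle and H. Zaag, Openness of the set of non-characteristic points and regularity of the blow-up curve for the 1D semilinear wave equation, *Comm. Math. Phys.* 282 (2008) 55–86.
9. R. Donninger and B. Schörkhuber, Stable self-similar blow up for energy subcritical wave equations, arXiv:1201.4337.
10. I. Kadar and W. Li, Scattering and stability for ODE-type blow-up surfaces for focusing nonlinear wave equations, arXiv:2602.02715.
11. O. Gough, Stable Type I blow-up for the one-dimensional wave equation with time-derivative nonlinearity, arXiv:2510.14815.
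12. J. Liu and F. Raees, Stable self-similar blow-up in nonlinear wave equations with quadratic time-derivative nonlinearities, arXiv:2511.13504.
13. A. Bchatnia, M. Hamouda, F. Kaabi, T. Sasaki and H. Zaag, Regularity and singularity of the blow-up curve for a wave equation with a derivative nonlinearity and a scale-invariant damping, arXiv:2604.03848.
14. I. Glogić, D. Hilditch and D. Wallauch, Existence and stability of discretely self-similar blowup for a wave maps type equation, arXiv:2512.16623.
15. M. Cadiot, A. D. Ionescu and S. Palasek, Finite-time blow-up for the real-valued defocusing energy-supercritical NLW, arXiv:2610.06678.
16. P. Greene, L. Kofman, A. Linde and A. Starobinsky, Structure of resonance in preheating after inflation, *Phys. Rev. D* 56 (1997) 6175–6192.
17. G. Borg, Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe, *Acta Math.* 78 (1946) 1–96.
18. H. Hochstadt, On the determination of a Hill's equation from its spectrum, *Arch. Rational Mech. Anal.* 19 (1965) 353–362.
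19. W. Magnus and S. Winkler, *Hill's Equation*, Interscience, 1966.
20. L. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, *Ann. of Math.* 130 (1989) 189–213.
21. S. Alinhac, *Blowup for Nonlinear Hyperbolic Equations*, Birkhäuser, 1995.
22. H. Bahouri, J.-Y. Chemin and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
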